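\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\VV}{\mathbf{Var}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\om}{\overline{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[ML Estimation on Sparse Random Hypergraphs]{Limit Laws of the Maximum Likelihood Estimates in the $p$-Spin Ising Model on Sparse Random Hypergraphs}
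\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximum likelihood (ML) estimates of the inverse temperature and the magnetic field, given one sample from the ferromagnetic $p$-spin Ising model on an Erd\H{o}s--R\'enyi hypergraph of bounded average degree. The results hold for every $p\ge2$, every average degree, and all positive temperatures and fields. At every such point the estimates are $N^{1/2}$-consistent and, conditionally on the hypergraph, each subsequential limit is a Gaussian law censored at the ends of an interval, or a point mass at zero. On an open set of full measure there is no censoring: the model is locally asymptotically normal, and the marginal and joint ML estimates are asymptotically normal and efficient. Where two stable phases coexist we identify the limit completely. It has an atom at a random location, which is itself Gaussian. Where the phase is unique but not stable the estimates are superefficient. The proofs need no high-temperature condition, no uniqueness of the cavity fixed point, and no GHS inequality.
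\end{abstract}

\maketitle

\section{Introduction}

The Ising model is the basic exponential family for binary data on a network. When dependence is created by groups rather than pairs, the network becomes a hypergraph and the Hamiltonian a multilinear form of degree $p$. Usually only one configuration is observed, so the parameters must be estimated from a single, strongly dependent sample. Rates of estimation are known in considerable generality through the pseudolikelihood method \cite{BM,Ch,GM,MSB3}, and Deb \cite{Deb} has proved studentized central limit theorems for that method.

Much less is known about the maximum likelihood (ML) estimate, the benchmark for efficiency. Its law depends on increments of the log-partition function up to an error $o(1)$. Comets and Gidas \cite{CG} found this law in the Curie--Weiss model, and Mukherjee, Son and Bhattacharya \cite{MSB} in the $p$-spin Curie--Weiss model. The latter work divides the parameter space into regular points with normal limits, a critical curve with mixture limits, and special points with superefficient estimates. Both papers use that the Hamiltonian is a function of the average spin. The intractability of the partition function is identified in \cite{MSB} as the obstacle to treating other networks.

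This paper develops the corresponding theory for random networks of bounded average degree, where no such reduction exists. Fix $p\ge2$ and $\alpha>0$. Let $G=G_N$ be the random hypergraph on $[N]$ in which each tuple $e=(i_1,\dots,i_p)\in[N]^p$ appears as an edge an independent $\mathrm{Poisson}(\alpha N^{1-p})$ number of times. Write $\sigma_e=\sigma_{i_1}\cdots\sigma_{i_p}$. For $\theta=(\beta,h)\in\Theta:=(0,\infty)^2$ and $\sigma\in\{-1,1\}^N$, let
\begin{equation}\label{model}
\mathbb P_\theta(\sigma)=\exp\{\theta\cdot S(\sigma)-F_N(\theta)\},\qquad S=(S_1,S_2):=\Big(\sum_{e\in G}\sigma_e,\ \sum_{i=1}^N\sigma_i\Big).
\end{equation}
We observe $G$ and one sample $\sigma\sim\mathbb P_\theta$. Replacing the edge multiplicities by their means gives the model of \cite{MSB} at inverse temperature $\alpha\beta$. Our results are as follows.

\begin{itemize}
\item At every point of $\Theta$ the ML estimates are $N^{1/2}$-consistent. Conditionally on $G$, all their subsequential limits are censored Gaussian laws, possibly degenerate (Theorem \ref{thm:all}). This gives confidence intervals that are valid at every point (Section \ref{sec:ci}).

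\item At regular points, which form an open set of full measure, the estimates are asymptotically normal and efficient (Theorem \ref{thm:reg}). This includes the joint estimate of $(\beta,h)$, which need not exist in the Curie--Weiss model.

\item At special points the estimates are superefficient. The order of the Fisher information lies strictly between $N$ and the Curie--Weiss order $N^{3/2}$ (Theorem \ref{thm:spec}).

\item Where two stable phases coexist, the mixture of \cite{MSB} is replaced by a different law. The hypergraph displaces the transition by a Gaussian amount of order $N^{-1/2}$, and the estimate is censored at the displaced transition (Theorem \ref{thm:crit}). Such points exist for all $p\ge3$ and large $\alpha$ (Proposition \ref{prop:phase}).
\end{itemize}

For even $p$ the results extend to $h<0$ by symmetry. We do not treat $h=0$, or the frustrated case of odd $p$ and $h<0$, and we do not address the computation of the estimates.

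\subsection{Related Work}

Beyond the complete graph, limit laws of the ML estimate are known for $p=2$ on dense regular graphs \cite{XM}. They are also known on inhomogeneous random graphs at high temperature, when the average degree is at least of order $N^{1/3}$ \cite{MBCB}. Can and Dang \cite{CD} treat a mean-field model with quadratic and cubic terms.

For bounded average degree and $p=2$, Dembo and Montanari \cite{DM} computed the free energy, and Giardin\`a et al.\ \cite{GGHP} proved a quenched central limit theorem for the magnetization. See \cite{CKRZZ,PS} for recent results on the free energy and the critical point. The arguments of \cite{DM,GGHP} use the GHS inequality. It fails for $p\ge3$, where the cavity equation can have several solutions and the transition can be of first order \cite{FMRWZ}. For these models Barbier, Chan and Macris \cite{BCM} proved concentration of multi-overlaps after a perturbation of the Hamiltonian. We know of no earlier limit law for the ML estimates in the diluted model with $p\ge3$.

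Several ideas in the proofs come from elsewhere. Lemma \ref{lem:round} adapts the disorder argument of \cite{AW,CCFS}. The upper bound on the free energy follows the scheme of Aizenman, Sims and Starr \cite{ASS}. The lower bound combines the interpolation of \cite{FL,PT} with a comparison argument in the spirit of Mourrat \cite{Mou}. A related lower bound is stated in \cite{Ru}, but we do not use it. The monotonicity in Lemma \ref{lem:bethe} is familiar from coding theory \cite{KYMP}. Gaussian sample-to-sample shifts of a transition point are expected in the physics literature; see, for example, \cite{MAI}.

\subsection{Organization}

Section \ref{sec:main} states the results. Section \ref{sec:proofs} derives the limit laws from two theorems on the model at perturbed parameters. Section \ref{sec:ci} constructs confidence intervals. The remaining proofs are in the Appendix.

\section{Main Results}\label{sec:main}

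Let $\hat\theta_{N,1}=\hat\beta_N$ be the ML estimate of $\beta$ when $h$ is known, and $\hat\theta_{N,2}=\hat h_N$ that of $h$ when $\beta$ is known. In each case the likelihood is maximized over $[-\infty,\infty]$. Let $\mathcal Q_{N,k}$ be the conditional law of $N^{1/2}(\hat\theta_{N,k}-\theta_k)$ given $G$. It is a random probability measure, and we use the weak topology.

\subsection{Preparations}

The symbols $\langle\cdot\rangle$, $\Var$, $\Cov$ refer to $\mathbb P_\theta$, and $\Pp$, $\E$, $\VV$ to all other randomness. Inequalities between vectors or matrices are entrywise. We use throughout the Griffiths--Kelly--Sherman (GKS) inequalities \cite{KS}: if all multi-spin couplings and fields are nonnegative, then
\[
\langle\sigma_A\rangle\ge0\quad\text{and}\quad\Cov(\sigma_A,\sigma_B)\ge0,\qquad\text{where }\sigma_A:=\prod_{i\in A}\sigma_i .
\]
In particular $\langle\sigma_A\rangle$ increases with $\beta$, with $h$, and with the edge set.

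For a probability measure $\nu$ on $[0,1]$, let $m(\nu)$ be its mean, let $Q_\nu(x)=\nu((x,1])$, and let $\nu^*$ be the law of a product of $p-1$ independent samples from $\nu$. These measures form a compact space under the Wasserstein distance $W(\nu,\nu')=\int_0^1|Q_\nu-Q_{\nu'}|$. We write $\nu\preceq\nu'$ if $Q_\nu\le Q_{\nu'}$. In that case $W(\nu,\nu')=m(\nu')-m(\nu)$.

Put $\omega=\tanh\beta$. The \emph{cavity map} $T=T_\theta$ sends $\nu$ to the law of
\[
\tanh\Big(h+\sum_z\tanh^{-1}(\omega z)\Big),
\]
where $z$ runs over a Poisson process of intensity $p\alpha\nu^*$. It preserves the order $\preceq$. With $z$ now running over a Poisson process of intensity $\lambda$, define
\[
\mathcal A(\lambda)=\E\log\sum_{x=\pm1}e^{hx}\prod_z(1+\omega xz),\qquad
\cL(\nu)=\int\log(1+\omega y_1\cdots y_p)\,\mathrm d\nu^{\otimes p}.
\]
The \emph{Bethe functional} is
\begin{equation}\label{bethe}
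\cB_\theta(\nu)=\alpha\log\cosh\beta+\mathcal A(p\alpha\nu^*)-(p-1)\alpha\cL(\nu).
\end{equation}
Let $\Psi(\theta)$ be the maximum of $\cB_\theta$ over the nonempty compact set of fixed points of $T_\theta$. We call a fixed point attaining this maximum a \emph{phase}.

Let $\cT$ be the random hypertree with root $o$ in which every vertex has a $\mathrm{Poisson}(p\alpha)$ number of child edges, each with $p-1$ new vertices. Let $\cT_L$ be its truncation at generation $L\ge1$. Vertices of generation $L$ are called \emph{leaves}, and the others \emph{inner}. Given values $y_j\in[0,1]$ at the leaves, let
\[
\mu^y(\sigma)\propto\prod_{e\in\cT_L}(1+\omega\sigma_e)\prod_{i\text{ inner}}e^{h\sigma_i}\prod_{j\text{ leaf}}(1+y_j\sigma_j).
\]
In any hypergraph put $O_i=(\frac1p\sum_{e\ni i}\sigma_e,\ \sigma_i)$, counting incidences with multiplicity, so that $S=\sum_iO_i$. Let $g_L(\theta,y)\in\R^2$ be the mean of $O_o$ under $\mu^y$, and let $f_L$ be its second coordinate. If the $y_j$ are i.i.d.\ with law $\nu$, then $f_L$ has law $T^L\nu$, and we set
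\[
s(\nu)=\E g_1,\qquad a_L(\nu)=\E\sum_{j\text{ leaf}}\frac{\partial f_L}{\partial y_j},\qquad V_L(\nu)=\E\nabla_\theta\, g_L\in\R^{2\times2}.
\]
For a fixed point $\pi$, Lemma \ref{lem:tree} shows that the limits
\[
\rho(\pi)=\lim_{L\to\infty}a_L(\pi)^{1/L},\qquad V(\pi)=\lim_{L\to\infty}V_L(\pi)
\]
exist. We call $\pi$ \emph{stable} if $\rho(\pi)<1$. The entries of $V(\pi)$ are positive. They are all finite if $\pi$ is stable, and all infinite otherwise. Stability plays the role of the condition $H''(m_*)<0$ in \cite{MSB}, whose terminology we adopt.

\begin{definition}
A point $\theta\in\Theta$ is
\begin{enumerate}
\item \emph{regular} if it has a unique phase, and this phase is stable;
\item \emph{special} if it has a unique phase, and this phase is not stable;
\item \emph{critical} if it has more than one phase.
\end{enumerate}
A critical point is \emph{simple} if it has exactly two phases and both are stable.
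\end{definition}

\subsection{ML Estimates of $\beta$ and $h$}

Throughout, $Z$ is a standard normal variable.

\begin{definition}
For $v\in(0,\infty]$ and $-\infty\le\tau_-<0<\tau_+\le\infty$, the \emph{censored Gaussian law} $\mathcal C(v,\tau_-,\tau_+)$ is the law of $\max\{\tau_-,\min\{Z/\sqrt v,\tau_+\}\}$. For $v=\infty$ it is $\delta_0$.
\end{definition}

\begin{thm}[All points]\label{thm:all}
Let $\theta\in\Theta$ and $k\in\{1,2\}$. Every subsequence has a further subsequence along which
\[
\mathcal Q_{N,k}\xrightarrow{D}\mathcal C\big(V_{kk}(\pi),\tau_-,\tau_+\big),
\]
where $\pi$ is a random fixed point of $T_\theta$ and $\tau_-<0<\tau_+$ are random. In particular $\hat\beta_N$ and $\hat h_N$ are $N^{1/2}$-consistent.
\end{thm}

The next three theorems identify the limit along the full sequence.

\begin{thm}[Regular points]\label{thm:reg}
Let $\theta$ be regular with phase $\pi$. Then $V=V(\pi)$ is symmetric and positive definite, and the following hold conditionally on $G$, in probability.
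\begin{enumerate}
\item $N^{-1}\Cov(S)\to V$ and $U_N:=N^{-1/2}(S-\langle S\rangle)\xrightarrow{D}N(0,V)$. For every $t\in\R^2$,
\[
\log\frac{\mathbb P_{\theta+t/\sqrt N}(\sigma)}{\mathbb P_\theta(\sigma)}=t\cdot U_N-\tfrac12t^\top Vt+o(1).
\]
\item $\mathcal Q_{N,k}\to N(0,1/V_{kk})$ for $k=1,2$.
\item The joint ML estimate $\tilde\theta_N$ exists with probability tending to one, and $N^{1/2}(\tilde\theta_N-\theta)\xrightarrow{D}N(0,V^{-1})$.
\end{enumerate}
\end{thm}

Part (1) is local asymptotic normality, so the variances in (2) and (3) are optimal in the sense of H\'ajek and Le Cam.

\begin{thm}[Special points]\label{thm:spec}
Let $\theta$ be special and $k\in\{1,2\}$. Then, in probability,
\[
\mathcal Q_{N,k}\to\delta_0,\qquad N^{-1}\Var(S_k)\to\infty,\qquad N^{-3/2}\Var(S_k)\to0 .
\]
\end{thm}

At a simple critical point the two phases are ordered (Theorem \ref{thm:law}), and we label them so that $\pi_1\preceq\pi_2$. For a stable fixed point $\pi$, let $Y^\pi(\cT)$ be the limit of the martingale $\E[f_L\mid\cT_L]$, computed with i.i.d.\ leaf values of law $\pi$. By Lemma \ref{lem:tree}(4) it has law $\pi$. Take independent copies $\cT^1,\dots,\cT^p$ of $\cT$, and give their edges independent uniform marks in $[0,1]$. Let $\mathcal F_u$ be generated by the components of the roots when only the edges with mark at most $u$ are kept. Define
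\begin{equation}\label{gamma}
\Xi=\log\frac{1+\omega\prod_{l}Y^{\pi_2}(\cT^l)}{1+\omega\prod_{l}Y^{\pi_1}(\cT^l)},\qquad
\gamma^2=\alpha\int_0^1\E\big[\E(\Xi\mid\mathcal F_u)^2\big]\,\mathrm du .
\end{equation}
Note that $\gamma^2\ge\alpha(\cL(\pi_2)-\cL(\pi_1))^2>0$.

\begin{thm}[Critical points]\label{thm:crit}
Let $\theta$ be a simple critical point and $k\in\{1,2\}$. Let $\tau$ be a centered normal variable with standard deviation $\gamma/(s_k(\pi_2)-s_k(\pi_1))$. Then
\[
\mathcal Q_{N,k}\xrightarrow{D}
\begin{cases}
\mathcal C\big(V_{kk}(\pi_1),-\infty,\tau\big)&\text{if }\tau>0,\\[2pt]
\mathcal C\big(V_{kk}(\pi_2),\tau,\infty\big)&\text{if }\tau<0 .
\end{cases}
\]
\end{thm}

Here $\theta_k+\tau/\sqrt N$ is the location of the transition on the observed hypergraph. In the Curie--Weiss model the sample chooses the phase, and the atom sits at the true parameter. On a sparse hypergraph the hypergraph chooses the phase, and the atom sits at $\tau$.

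\subsection{Summarizing the Phase Diagram}

Let $H_{b,h}(x)=bx^p+hx-I(x)$, where $I(x)=\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)$. For $p\ge3$ the critical curve of the Curie--Weiss model contains points $(b,h)$ with $h>0$. At each of them $H_{b,h}$ has exactly two global maximizers $0<x_1<x_2$, and $H_{b,h}''(x_j)<0$; see \cite[Appendix B]{MSB2} and \cite{MSB}.

\begin{prop}\label{prop:phase}
\textup{(1)} The set of regular points is open. For every $\beta>0$ it contains $(\beta,h)$ for almost every $h>0$.

\textup{(2)} Let $p\ge3$, let $(b,h)$ be a Curie--Weiss critical point with $h>0$, and let $\eps>0$. For all large $\alpha$ there is a simple critical point $(b'/\alpha,h)$ with $|b'-b|\le\eps$.
\end{prop}

We expect the curve of critical points to end at a special point, as it does in \cite{MSB}. We do not prove that special points exist, and we do not determine the exact rate there. At critical points that are not simple, if there are any, only Theorem \ref{thm:all} applies.

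\section{Proofs of the Main Results}\label{sec:proofs}

As in \cite{CG,MSB}, the likelihood equation reduces the problem to the behaviour of $\langle S\rangle$ within $O(N^{-1/2})$ of $\theta$. The role of the average spin is taken by the empirical law of the local magnetizations. Write
\[
m_i=\langle\sigma_i\rangle,\qquad\pi_N=\frac1N\sum_{i=1}^N\delta_{m_i},\qquad\om=m(\pi_N),\qquad r(\nu)=W(\nu,T\nu).
\]
For $t\in\R^2$, let $\pi_N(t)$ and $\langle\cdot\rangle_t$ refer to the parameter $\theta+t/\sqrt N$. By GKS, $\pi_N(t)$ and $\langle S\rangle_t$ increase with $t$.

\begin{thm}[Local magnetizations under perturbed parameters]\label{thm:law}
Fix $\theta\in\Theta$ and $t,t'\in\R^2$.
\begin{enumerate}
\item In probability, $r(\pi_N(t))\to0$ and $N^{-1}\langle S\rangle_t-s(\pi_N(t))\to0$. For large $N$, $\E W(\pi_N(t),\pi_N(t'))\le C_\theta|t-t'|$.
\item If $\theta$ has a unique phase $\pi$, then $\pi_N(t)\to\pi$ in probability.
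\item If $\theta$ is a simple critical point, its phases satisfy $\pi_1\preceq\pi_2$ after relabelling. Moreover $\pi_N(t)$ converges in distribution to $\pi_2$ with probability $\Pp\{\gamma Z\le t\cdot(s(\pi_2)-s(\pi_1))\}$, and to $\pi_1$ otherwise.
\end{enumerate}
\end{thm}

\begin{thm}[The sufficient statistic under perturbed parameters]\label{thm:resp}\leavevmode
\begin{enumerate}
\item For every $L$ we have $N^{-1}\Cov(S)\ge V_L(\pi_N)-\eps_N$, where $\E|\eps_N|\to0$ uniformly on compact subsets of $\Theta$.
\item Let $\pi$ be a stable fixed point of $T_\theta$, and let $\eta_0>0$ be so small that no other fixed point lies within distance $\eta_0$ of $\pi$. For $t^-\le t^+$, let $E_N$ be the event that $\pi_N(t^-)$ and $\pi_N(t^+)$ both lie within $\eta_0$ of $\pi$. Then
\[
\Big(N^{-1/2}\big(\langle S\rangle_{t^+}-\langle S\rangle_{t^-}\big)-V(\pi)(t^+-t^-)\Big)\mathbf 1_{E_N}\xrightarrow{P}0 .
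\]
\end{enumerate}
\end{thm}

Part (2) of Theorem \ref{thm:resp} is the main step. It says that, as long as the system stays near a stable fixed point, its response equals that of the tree up to an error $o(\sqrt N)$.

We also need a formula for $s$. For a fixed point $\pi$, singling out one edge at the root gives
\begin{equation}\label{sformula}
s(\pi)=\Big(\alpha\int\frac{\omega+y_1\cdots y_p}{1+\omega y_1\cdots y_p}\,\mathrm d\pi^{\otimes p},\ m(\pi)\Big).
\end{equation}
Fixed points are carried by $[\tanh h,1)$. Hence both coordinates of $s$ are strictly increasing for $\preceq$ on the set of fixed points.

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:pfall}

In this subsection a real number $t$ stands for $t$ times the $k$-th coordinate vector. Put
\[
U=N^{-1/2}(S_k-\langle S_k\rangle_0),\qquad\ell_N(t)=N^{-1/2}(\langle S_k\rangle_t-\langle S_k\rangle_0).
\]
With probability tending to one, $S_k$ is not constant. Then $\ell_N$ is strictly increasing, and
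\begin{equation}\label{mle}
\{N^{1/2}(\hat\theta_{N,k}-\theta_k)\le t\}=\{U\le\ell_N(t)\},\qquad\log\langle e^{tU}\rangle_0=\int_0^t\ell_N .
\end{equation}
Pass to a subsequence and use a Skorokhod representation so that, almost surely,
\[
\pi_N(t)\to\pi(t),\qquad\ell_N(t')-\ell_N(t)\to\ell(t,t')\in[0,\infty]
\]
for all rational $t<t'$. The limits have three properties.
\begin{enumerate}
\item[(a)] Each $\pi(t)$ is a fixed point, $\pi(t)$ increases with $t$, and $\pi(t)\to\pi(0)$ as $t\to0$. This follows from Theorem \ref{thm:law}(1) and monotonicity.
\item[(b)] If $\pi(t)\ne\pi(t')$, then $\ell(t,t')=\infty$. This follows from Theorem \ref{thm:law}(1) and \eqref{sformula}.
\item[(c)] If $\pi(t)=\pi(t')$, then $\ell(t,t')=V_{kk}(\pi(t))(t'-t)$.
\end{enumerate}
For (c), note that by monotonicity $\pi_N\to\pi(t)$ uniformly on $[t,t']$. Integrating Theorem \ref{thm:resp}(1) and letting $L\to\infty$ gives the inequality $\ge$, which settles the unstable case. Stable fixed points are isolated by Lemma \ref{lem:tree}(3), so there are countably many, and Theorem \ref{thm:resp}(2) applies to each of them.

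Suppose that $\pi(0)$ is stable, and put $v=V_{kk}(\pi(0))$. Let $\tau_-$ and $\tau_+$ be the infimum and supremum of $\{t:\pi(t)=\pi(0)\}$. By (a) and isolation, $\tau_-<0<\tau_+$. By (b) and (c),
\begin{equation}\label{elllimit}
\ell_N(t)\to\begin{cases}-\infty&\text{if }t<\tau_-,\\ vt&\text{if }\tau_-<t<\tau_+,\\+\infty&\text{if }t>\tau_+.\end{cases}
\end{equation}
So the moment generating function of $U$ converges to $e^{vt^2/2}$ near zero, and $U\xrightarrow{D}N(0,v)$. Now \eqref{mle} gives $\mathcal Q_{N,k}\to\mathcal C(v,\tau_-,\tau_+)$.

Suppose that $\pi(0)$ is not stable, and let $t>0$. There are rationals $0<u<u'<t$ with $\ell(u,u')=\infty$. This follows from (b) if $\pi(\cdot)$ is not constant on $(0,t)$, and from (a) and (c) if it is. By Markov's inequality,
\[
\mathbb P_\theta(U\ge\ell_N(t))\le\exp\Big\{-\int_0^t(\ell_N(t)-\ell_N(x))\,\mathrm dx\Big\}\le e^{-u(\ell_N(u')-\ell_N(u))}\to0 .
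\]
The case $t<0$ is symmetric, so $\mathcal Q_{N,k}\to\delta_0$. \qed

\subsection{Proofs of Theorems \ref{thm:reg} and \ref{thm:spec}}

Let $\theta$ be regular and put $K_N(t)=\log\langle e^{t\cdot U_N}\rangle_0$. Apply Theorems \ref{thm:law}(2) and \ref{thm:resp}(2) to the pairs $(0,t\vee0)$ and $(t,t\vee0)$. This gives $\nabla K_N(t)\to Vt$ in probability for each $t\in\R^2$. By monotonicity the convergence is uniform on compact sets. Hence $V$ is symmetric and $K_N(t)\to\frac12t^\top Vt$. The log-likelihood ratio equals $t\cdot U_N-K_N(t)$, and convergence of moment generating functions implies convergence of moments. This proves (1).

With probability tending to one, $G$ has at least $cN$ components consisting of one edge on $p$ distinct vertices. They contribute independent summands to $S$, each with the same nonsingular covariance matrix. So $V$ is positive definite. The log-likelihood ratio is concave in $t$, so its maximizers on the axes and in the plane differ by $o_P(1)$ from those of its quadratic approximation. This gives (2) and (3).

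Now let $\theta$ be special. The first claim of Theorem \ref{thm:spec} follows from Section \ref{sec:pfall} and Theorem \ref{thm:law}(2). The second follows from Theorem \ref{thm:resp}(1). The third follows from Lemma \ref{lem:round}, since $\VV(\om)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:crit}}

By Theorem \ref{thm:law}(3), the increasing path $\pi(t)$ of Section \ref{sec:pfall} takes only the values $\pi_1$ and $\pi_2$. Its switching point $\tau$ satisfies
\[
\Pp(\tau\le t)=\Pp\{\gamma Z\le t(s_k(\pi_2)-s_k(\pi_1))\}.
\]
If $\tau>0$, then $\pi(0)=\pi_1$ and $(\tau_-,\tau_+)=(-\infty,\tau)$. If $\tau<0$, then $\pi(0)=\pi_2$ and $(\tau_-,\tau_+)=(\tau,\infty)$. So all subsequential limits have the stated law. \qed

\section{Constructing Confidence Intervals}\label{sec:ci}

Censoring can only move the estimate towards the true value. One interval therefore works everywhere, without knowledge of the phase diagram. Fix $z,\eps>0$. Let $J_N$ be the union of $[\hat\beta_N-\eps N^{-1/2},\hat\beta_N+\eps N^{-1/2}]$ and the likelihood ratio interval
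\[
\big\{b:\ 2\log\big(\mathbb P_{\hat\beta_N,h}(\sigma)/\mathbb P_{b,h}(\sigma)\big)\le z^2\big\}.
\]

\begin{cor}
For every $\theta\in\Theta$ we have $\liminf_N\E\,\mathbb P_\theta(\beta\in J_N)\ge\Pp(|Z|\le z)$. The same holds for the analogous interval for $h$.
\end{cor}

\begin{proof}
Work along the subsequences of Section \ref{sec:pfall}, and let $\hat t=N^{1/2}(\hat\beta_N-\beta)$. If $\pi(0)$ is not stable, then $\hat t\to0$ in probability, so the first interval covers $\beta$. If $\pi(0)$ is stable, \eqref{elllimit} gives $\int_0^t\ell_N\ge vt^2/2-o(1)$ uniformly on compact sets. Since $\hat t$ is tight, the likelihood ratio statistic at $\beta$ is at most
\[
2\hat tU-v\hat t^2+o_P(1)\le U^2/v+o_P(1),
\]
and $U^2/v\xrightarrow{D}Z^2$.
\end{proof}

At a regular point with $\eps<z/\sqrt{V_{11}}$, Theorem \ref{thm:reg} shows that $J_N$ is asymptotically the efficient interval $\hat\beta_N\pm z(NV_{11})^{-1/2}$.

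\appendix

\section{Properties of the Cavity Map and the Bethe Functional}

In the Appendix, $c$ and $C$ denote positive constants that do not depend on $N$ and are uniform on compact subsets of $\Theta$. The number of vertices $|\cT_L|$ has finite exponential moments of every order, because the Poisson generating function is entire. The function $g_L$ and its first two derivatives in $(\theta,y)$ are bounded by $C^{|\cT_L|}$. Hence $T$, $s$, $a_L$ and $V_L$ are Lipschitz in $(\theta,\nu)$, and likewise so is $\cB$. We write $\partial_j=\partial/\partial y_j$.

\begin{lem}\label{lem:tree}
Let $\pi$ be a fixed point of $T_\theta$, and put $A_L=\E\sum_j\partial_jg_L\in\R^2$, with leaf law $\pi$.
\begin{enumerate}
\item The limit $\rho=\rho(\pi)$ exists and $\rho^L/4\le a_L\le4\rho^L$. All entries of $A_L$ and of $V_{L+1}-V_L$ lie in $[c\rho^L,C\rho^L]$, with $c$ and $C$ independent of $L$.
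\item For every $L$ there is $\eta_L>0$ with the following property. Suppose $|\theta'-\theta|\le\eta_L$, and the pairs $(y_j,y_j')$ are i.i.d.\ with both marginal laws within $\eta_L$ of $\pi$. Then
\[
\E|g_L(\theta',y)-g_L(\theta',y')|\le5A_L\,\E|y_1-y_1'| .
\]
\item Let $\pi$ be stable, and let $\mathcal U$ be a sufficiently small closed ball around it. For $\theta'$ near $\theta$, the map $T_{\theta'}$ has exactly one fixed point $\pi^{\theta'}$ in $\mathcal U$. It is stable and Lipschitz in $\theta'$, and $W(\nu,\pi^{\theta'})\le CW(\nu,T_{\theta'}\nu)$ for all $\nu\in\mathcal U$.
\item $\E\,\VV(f_L\mid\cT_L)\le2a_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu^0$ be $\mu^y$ with $y_j$ set to zero. For any set $A$ of vertices,
\begin{equation}\label{mobius}
\partial_j\,\mu^y(\sigma_A)=\frac{\Cov_{\mu^0}(\sigma_A,\sigma_j)}{(1+y_j\mu^0(\sigma_j))^2}.
\end{equation}
By GKS this derivative is nonnegative. It is largest at $y_j=0$, and it varies by a factor of at most $4$ as $y_j$ ranges over $[0,1]$.

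(1) We have $g_{K+L}=g_K((f_L^u)_u)$, where $f_L^u$ is computed in the subtree of the vertex $u$ of generation $K$. Given $\cT_K$, these subtrees are i.i.d.\ and $f_L^u$ has law $\pi$. Apply the chain rule, and in the factor $\partial_ug_K$ replace $f_L^u$ by an independent copy. By \eqref{mobius},
\[
\tfrac14A_Ka_L\le A_{K+L}\le4A_Ka_L .
\]
The second coordinate of $A_L$ is $a_L$. So $4a_L$ is submultiplicative and $a_L/4$ is supermultiplicative, and Fekete's lemma gives the first assertion. The same argument shows that $V_{L+1}-V_L$ is within a factor $4$ of the outer product of $A_L$ and $\E\nabla_\theta f_1$. The entries of $A_1$ and $\E\nabla_\theta f_1$ are positive, as one sees on the event that the root has one edge, using $y_j\ge\tanh h$. This proves (1).

(2) Change the leaf values one at a time. The $j$-th change is at most $|y_j-y_j'|$ times $\partial_jg_L$ evaluated at $y_j=0$, and the latter factor is independent of $(y_j,y_j')$. As $\eta_L\to0$, the expected sum of these factors tends to $\E\sum_j\partial_jg_L|_{y_j=0}\le4A_L$.

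(3) Choose $L$ with $5a_L\le\frac12$. By (2), $T_{\theta'}^L$ is a $\frac12$-contraction of $\mathcal U$ into itself for $\theta'$ near $\theta$. Its fixed point $\pi^{\theta'}$ is Lipschitz in $\theta'$. The measure $T_{\theta'}\pi^{\theta'}$ lies in $\mathcal U$ and is also fixed by $T^L_{\theta'}$, so it equals $\pi^{\theta'}$. Moreover,
\[
W(\nu,\pi^{\theta'})\le2W(\nu,T^L_{\theta'}\nu)\le CW(\nu,T_{\theta'}\nu).
\]
The inequality $4a_L<1$ persists near $\theta$, so $\pi^{\theta'}$ is stable by (1).

(4) Apply the Efron--Stein inequality to the leaf values. Bound each squared difference by its absolute value, and use \eqref{mobius}.
\end{proof}

We need a larger family of cavity maps. For $a\ge0$ and a finite measure $\lambda$ on $[0,1]$, let $T_{a,\lambda}$ be defined as $T$, but with intensity $\lambda+pa\nu^*$. Let
\[
\cB_{a,\lambda}(\nu)=\alpha\log\cosh\beta+\mathcal A(\lambda+pa\nu^*)-(p-1)a\cL(\nu),
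\]
and let $\Psi_{a,\lambda}$ be its maximum over the fixed points of $T_{a,\lambda}$. The original objects correspond to $(a,\lambda)=(\alpha,0)$. Put $\psi_\nu(z)=\int\log(1+\omega zy)\,\nu(\mathrm dy)$. Differentiating $\cL$ along a segment gives
\begin{equation}\label{zeta}
\cL(\nu)-\cL(\nu')=p\int(\psi_\nu-\psi_{\nu'})\,\mathrm d\zeta,\qquad\text{where }\zeta=\int_0^1(u\nu+(1-u)\nu')^*\,\mathrm du .
\end{equation}

\begin{lem}\label{lem:bethe}
Let $\pi$ be a fixed point of $T=T_{a,\lambda}$, and write $\cB=\cB_{a,\lambda}$.
\begin{enumerate}
\item With $\pi$ held fixed, $\cB(\pi)$ has derivative $\cL(\pi)$ in $a$, and derivative $\int\psi_\pi\,\mathrm d\zeta$ in $\lambda$ in the direction $\zeta$. The corresponding second derivatives are bounded. If $(a,\lambda)=(\alpha,0)$, then $\nabla_\theta\cB(\pi)=s(\pi)$.
\item $|\cB(\nu)-\cB(\pi)|\le CW(\nu,\pi)^2$ for all $\nu$.
\item Increase or decrease one of $a,\lambda,h$, and denote the new objects by $T'$ and $\cB'$. Then $\nu_n=T'^n\pi$ converges monotonically to a fixed point $\pi'$ of $T'$, and $\cB'(\pi')\ge\cB'(\pi)$. If $a=\alpha$ and only $h$ is changed, then
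\[
\cB'(\pi')\ge\cB'(\pi)+c\sum_{n\ge0}W(\nu_n,\nu_{n+1})^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of a Poisson expectation in its intensity is the mean effect of adding one point. So the derivative of $\mathcal A$ at $\lambda+pa\nu^*$ in the direction $\zeta$ is $\int\psi_{T\nu}\,\mathrm d\zeta$. This gives the first two assertions of (1). Next, $\partial_h\cB(\pi)=m(T\pi)=m(\pi)$. Differentiating in $\beta$ gives $ps_1(\pi)$ from $p\alpha\log\cosh\beta+\mathcal A$, and $-(p-1)s_1(\pi)$ from the remaining terms, by \eqref{sformula}. This proves (1).

Along a segment $\nu_u=(1-u)\nu+u\nu'$, the same formula and two integrations by parts give
\begin{equation}\label{dB}
\frac{\mathrm d}{\mathrm du}\cB(\nu_u)=p(p-1)a\iint k_u(x,y)\,(Q_{T\nu_u}-Q_{\nu_u})(x)\,(Q_{\nu'}-Q_\nu)(y)\,\mathrm dx\,\mathrm dy .
\end{equation}
Here $k_u(x,y)=\E[\omega w(1+\omega wxy)^{-2}]$, where $w$ is a product of $p-2$ independent samples from $\nu_u$. Thus $\omega\, m(\nu_u)^{p-2}/4\le k_u\le1$. Part (2) follows, because $r(\nu_u)\le CW(\nu_u,\pi)$.

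For (3), the iterates are monotone because $T'$ preserves order and $T'\pi$ is comparable with $\pi$. Consider the increasing case, and apply \eqref{dB} to $\cB'$ with $\nu=\nu_n$ and $\nu'=T'\nu$. Since $\nu_u\succeq\nu$,
\[
Q_{T'\nu_u}-Q_{\nu_u}\ge(1-u)(Q_{\nu'}-Q_\nu)\ge0 .
\]
Integrate over $u$ and sum over $n$. In the decreasing case both factors in \eqref{dB} change sign.
\end{proof}

\section{Cavity Estimates}

Let $\os=S_2/N$. All errors in this section are measured by
\[
\xi=\xi(G):=\Var(\os)+1/N,\qquad\text{and we note that}\quad\partial_h\om=N\Var(\os).
\]
We use the Mecke formula and the Poincar\'e and Harris inequalities for Poisson processes \cite{LP}. An edge changes $F_N$ by at most $\beta$, so $\VV(F_N)\le CN$.

\begin{lem}\label{lem:round}
We have
\[
\E\xi\le CN^{-1/2}\VV(\om)^{1/2}+C/N,\qquad|\nabla_\theta\E\om|\le C\sqrt N,\qquad\E\Var(S_k)\le CN^2\,\E\xi .
\]
In particular $\E\xi\le CN^{-1/2}$.
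\end{lem}

\begin{proof}
For any function $X$ of the spins and any edge $e$,
\begin{equation}\label{addedge}
\langle X\rangle_{G+e}-\langle X\rangle=\frac{\omega\,\Cov(X,\sigma_e)}{1+\omega\langle\sigma_e\rangle},\qquad
\Cov_{G+e}(X,\sigma_e)=\frac{(1-\omega^2)\Cov(X,\sigma_e)}{(1+\omega\langle\sigma_e\rangle)^2}.
\end{equation}
Let $e$ be uniform in $[N]^p$, so that $\sigma_e$ averages to $\os^p$. Let $|G|$ be the number of edges. By Cauchy--Schwarz, the Mecke formula, \eqref{addedge} and GKS,
\begin{align*}
(\alpha N\,\VV(\om))^{1/2}\ge\E[(|G|-\alpha N)\om]&=\alpha N\,\E[\om(G+e)-\om(G)]\\
&\ge\tfrac12\alpha\omega N\,\E\Cov(\os,\os^p).
\end{align*}
GKS also gives $\langle e^{-hS_2}\rangle=1/\langle e^{hS_2}\rangle_{\beta,0}\le(\cosh h)^{-N}$. So $\os\ge c$ outside an event of $\mathbb P_\theta$-probability at most $e^{-cN}$. Writing the covariance with two independent replicas, we get $\Cov(\os,\os^p)\ge c\Var(\os)-Ce^{-cN}$. This proves the first bound, and with it the bound on $\partial_h\E\om$.

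By the Mecke formula and \eqref{addedge}, $0\le\partial_\beta\E\om\le\alpha N\,\E\Cov(\os,\os^p)\le C\sqrt N$. Applying both twice gives $\E\Var(S_1)\le\alpha N+\alpha^2N^2\,\E\Var(\os^p)$. Finally, $\Var(\os^p)\le p^2\Var(\os)$ and $\Var(S_2)=N^2\Var(\os)$.
\end{proof}

\begin{lem}\label{lem:attach}
Let $K$ be a fixed hypergraph on $[N]$, let $I$ be a set of isolated vertices of $K$, and let $j_1,\dots,j_n$ be i.i.d.\ uniform in $[N]$.
\begin{enumerate}
\item Under the model on $K$, the expected total variation distance between the law of $(\sigma_{j_1},\dots,\sigma_{j_n})$ and the product of its marginals is at most $C^n\xi(K)$.
\item Let $K'$ be $K$ with $d$ added edges. Suppose that each coordinate of these edges is a prescribed element of $I$ or one of the $j_l$, and that each $j_l$ is used once. Then $\E N^{-1}\sum_i|m_i(K')-m_i(K)|\le C^d\xi(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
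(1) By Fourier expansion the distance is at most
\[
\sum_{B\subseteq[n]}\Big|\Big\langle\prod_{l\in B}\sigma_{j_l}\Big\rangle-\prod_{l\in B}m_{j_l}\Big| .
\]
By GKS the absolute values can be dropped. The term indexed by $B$ then has mean $\langle\os^{|B|}\rangle-\om^{|B|}\le n^2\Var(\os)$.

(2) By monotonicity the average equals $\om(K')-\om(K)=\Cov(\os,X)/\langle X\rangle$, where $X=\prod(1+\omega\sigma_e)$ is a product over the new edges. By GKS, $\langle X\rangle\ge1$. Expand $X$ and average over the $j_l$. This gives $2^d$ terms $\Cov(\os,\sigma_A\os^q)$, with $A\subseteq I$ and $|A|,q\le pd$. Write $\os^q=(\os^q-\om^q)+\om^q$. Since the vertices of $A$ are isolated, each term is at most $q\Var(\os)+|A|/N$.
\end{proof}

We now compare the neighbourhood of a random vertex with the tree. Fix $L$, and let $\mathcal W$ consist of one or two independent copies of $\cT_L$. Give its vertices i.i.d.\ uniform labels $\iota(\cdot)\in[N]$, order each edge at random, and let $I$ be the set of labels of the inner vertices. Let $G^\circ$ be an independent copy of $G$. Define
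\[
G^-=G^\circ\text{ minus the edges meeting }I,\qquad G^*=G^-\cup\iota(\mathcal W),\qquad y_j=m_{\iota(j)}(G^\circ).
\]
Given $G^\circ$, the leaf values $y_j$ are i.i.d.\ with law $\pi_N(G^\circ)$, and $\mathcal W$ has its original law.

The pair formed by $G^*$ and the root labels is within $O(1/N)$, in total variation, of $G$ with independent uniform vertices. To see this, explore $G$ breadth first to depth $L$. When $n$ vertices have been found, the new edges at the current vertex are within $O(n/N)$ of a $\mathrm{Poisson}(p\alpha)$ number of edges with uniform labels. At the end, the edges avoiding the inner vertices form a Poisson process with the original intensity. The total error is $O(\E|\mathcal W|^2/N)$. The probability that $\iota$ is not injective is also $O(1/N)$.

Let $\cE$ be the sum of two errors. The first is $N^{-1}\sum_i|m_i(G^*)-m_i(G^\circ)|$. The second is counted only when $\iota$ is injective. It is the total variation distance between $\mu^y$ and the law of the spins of $\iota(\mathcal W)$ under the model on $G^*$.

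\begin{lem}\label{lem:cavity}
For every $B\ge1$ and every nonnegative function $\phi$ of a hypergraph,
\[
\E\big[B^{|\mathcal W|}\cE\,\phi(G^-)\big]\le C_{B,L}\,\E[\xi(G)\phi(G)].
\]
\end{lem}

\begin{proof}
Condition on $\mathcal W$, the inner labels and $G^-$. We claim that $\cE$ has conditional mean at most $C^{|\mathcal W|}\xi(G^-)$. This is trivial if $|I|>N/2$, so assume otherwise.

The hypergraph $G^*$ arises from $G^-$ as in Lemma \ref{lem:attach}(2). So does $G^\circ$, with a Poisson number of edges of mean at most $p\alpha|I|$, except that the free coordinates are uniform on $[N]\setminus I$. This costs a factor of at most $2$ per coordinate. The first error is therefore bounded as claimed, and so is $\sum_j|y_j-m_{\iota(j)}(G^-)|$.

The law of the spins of $\iota(\mathcal W)$ under $G^*$ is their law under $G^-$, reweighted by $\prod_{e\in\mathcal W}(1+\omega\sigma_e)$. This weight lies between $C^{-|\mathcal W|}$ and $C^{|\mathcal W|}$. Under $G^-$ the inner vertices are isolated, and Lemma \ref{lem:attach}(1) applies to the leaves. This bounds the second error and proves the claim.

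Finally, given $I$, the law of $G^-$ is that of $G$ conditioned to have no edge meeting $I$. That event has probability at least $e^{-p\alpha|I|}$. Hence $\E[\xi(G^-)\phi(G^-)\mid\mathcal W,\iota]\le e^{p\alpha|\mathcal W|}\E[\xi\phi]$, and we average over $\mathcal W$.
\end{proof}

\begin{lem}\label{lem:conseq}
The following hold uniformly on compact subsets of $\Theta$.
\begin{enumerate}
\item $\E\,r(\pi_N)^2\le C\,\E\xi$.
\item $N^{-1}\langle S\rangle-s(\pi_N)\to0$ in $L^2$, and Theorem \ref{thm:resp}(1) holds.
\item $|\E F_{N+1}-\E F_N-\E\cB_\theta(\pi_N)|\le C\,\E\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k_\nu(x,x')=\int_0^1(\mathbf 1_{x>u}-Q_{T\nu}(u))(\mathbf 1_{x'>u}-Q_{T\nu}(u))\,\mathrm du$. This is Lipschitz in $(\nu,x,x')$. By Cauchy--Schwarz, $r(\pi_N)^2\le N^{-2}\sum_{i,j}k_{\pi_N}(m_i,m_j)$. Apply Lemma \ref{lem:cavity} with two roots, $L=1$ and $\phi=1$. Up to an error $C\,\E\xi$ in the expectation, we may replace $\pi_N$ by $\pi_N(G^\circ)$ and the two magnetizations by the two values of $f_1$. Given $G^\circ$, these values are independent with law $T\pi_N(G^\circ)$, so the resulting expectation is zero.

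(2) Let $S^{(i)}$ be the part of $S$ coming from the vertices at distance less than $L$ from $i$ and the edges meeting them. Put $X_i=\Cov(O_i,S^{(i)})$. By GKS, $\Cov(S)\ge\sum_iX_i$. The analogue of $X_o$ under $\mu^y$ is $\nabla_\theta g_L$. The two-root computation of (1), applied to each entry, shows that $N^{-1}\sum_iX_i-V_L(\pi_N)\to0$ in $L^2$. Here we use that $\E\xi\to0$ and that neighbourhood sizes have bounded moments. The same computation with $\langle O_i\rangle$ in place of $X_i$ gives the first claim.

(3) Let $K$ be the Poisson hypergraph on $[N]$ with intensity $\alpha(N+1)^{1-p}$ per tuple. Then $G_N$ is $K$ plus a Poisson number of uniform edges, with mean $(p-1)\alpha+O(1/N)$. The hypergraph $G_{N+1}$ is $K$ plus one vertex and the edges containing it. Those containing it once are Poisson in number, with mean $p\alpha+O(1/N)$, and their other coordinates are uniform. The rest have mean number $O(1/N)$.

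In both cases the increment of the log-partition function is the logarithm of the mean, under $K$, of a function of the attachment spins. With $d$ new edges this function lies between $C^{-d-1}$ and $C^{d+1}$. Lemma \ref{lem:attach}(1) therefore gives
\[
\E F_{N+1}-\E F_N=\E\cB_\theta(\pi_N(K))+O(\E\xi(K)).
\]
By Lemma \ref{lem:attach}(2) we may replace $\pi_N(K)$ by $\pi_N(G_N)$. Since $G_N=K$ with conditional probability bounded below, $\E\xi(K)\le C\,\E\xi(G_N)$.
\end{proof}

Lemmas \ref{lem:round} and \ref{lem:conseq} prove Theorem \ref{thm:law}(1) and Theorem \ref{thm:resp}(1).

\section{Proof of Theorem \ref{thm:resp}(2)}

Theorem \ref{thm:resp}(1) bounds the response from below. For the upper bound we derive an inequality in which the response appears on both sides, with a small coefficient on the right. A cutoff restricts attention to hypergraphs that stay near $\pi$.

Fix $\kappa\in(0,\frac12]$, and choose $L$ so that both entries of $5A_L$ are at most $\kappa$. Choose $\eta\le\eta_L$ so that no other fixed point lies within $2\eta$ of $\pi$. Fix $\eps\in(0,1)$. For $u\ge0$, a superscript $\pm$ with a subscript $u$ refers to the local parameter $t^\pm\pm(0,u)$. Put
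\[
R_u=N^{-1}\big(\langle S\rangle_u^+-\langle S\rangle_u^-\big),\qquad\Delta_u=\om_u^+-\om_u^-,\qquad d_u=W(\pi_u^+,\pi)+W(\pi_u^-,\pi).
\]
Thus $R_u\ge0$ increases with $u$, and $\Delta_u\le d_u$ is its second coordinate. Define
\[
D=\frac1\eps\int_\eps^{2\eps}d_u\,\mathrm du,\qquad\phi=(1-D/\eta)_+ .
\]

\subsection{Properties of the Cutoff}

If $u\le u'$, then $\pi_{u'}^-\preceq\pi_u^\pm\preceq\pi_{u'}^+$, and so $W(\pi_u^\pm,\pi)\le d_{u'}$. In particular $W(\pi_u^\pm,\pi)\le D$ for $u\le\eps$. Since $r(\pi_\eps^\pm)\to0$ in probability, the choice of $\eta$ gives
\begin{equation}\label{cut1}
\sup_{u\le\eps}d_u\,\mathbf 1\{D\le2\eta\}\xrightarrow{P}0 .
\end{equation}
Next, $\partial_u\om_u^\pm=\pm\sqrt N\,\Var_u^\pm(\os)$. Therefore
\begin{equation}\label{cut2}
\int_0^\eps\E[\phi\,(\xi_u^++\xi_u^-)]\,\mathrm du\le N^{-1/2}\E[\phi\Delta_\eps]+2/N=o(N^{-1/2}).
\end{equation}
Adding an edge $e$ changes $W(\pi_u^\pm,\pi)$ by at most $\om_u^\pm(G+e)-\om_u^\pm(G)$. This equals $\pm N^{-1/2}$ times the derivative in $u$ of $F_N(G+e)-F_N(G)$, which is a bounded function. Integrating over $[\eps,2\eps]$ gives the deterministic bound
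\begin{equation}\label{cut3}
|D(G+e)-D(G)|\le C\eps^{-1}N^{-1/2}.
\end{equation}

\subsection{The Recursive Inequality}

Let $u\in[0,\eps]$. Use the construction preceding Lemma \ref{lem:cavity} with one root, and write $o$ also for its label. Put
\[
\Gamma^*=\langle O_o\rangle_u^+-\langle O_o\rangle_u^-\quad\text{(computed in $G^*$)},\qquad\Gamma^\circ=g_L(\theta_u^+,y^+)-g_L(\theta_u^-,y^-).
\]
Degrees have bounded moments, so the coupling and H\"older's inequality give $\E[\phi R_u]=\E[\phi(G^*)\Gamma^*]+O(N^{-3/4})$. Now write
\begin{align*}
\phi(G^*)\Gamma^*-\phi(G^\circ)\Gamma^\circ={}&\phi(G^-)(\Gamma^*-\Gamma^\circ)\\
&+(\phi(G^*)-\phi(G^-))\Gamma^*+(\phi(G^-)-\phi(G^\circ))\Gamma^\circ .
\end{align*}
By Lemma \ref{lem:cavity}, the first term has mean at most $C\,\E[\phi\,(\xi_u^++\xi_u^-)]+O(1/N)$.

Consider the other two terms. By \eqref{cut3}, each difference of cutoffs is at most $N^{-1/2}$ times a variable with bounded moments. Outside an event of vanishing probability, these differences are zero unless $D(G^\circ)\le2\eta$. On the latter event $\Gamma^\circ\to0$ in probability, by \eqref{cut1} and the identity
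\[
\E\big[\,|y_j^+-y_j^-|\ \big|\ G^\circ\big]=\Delta_u(G^\circ).
\]
Also $\Gamma^*-\Gamma^\circ\to0$ in probability, and $|\Gamma^*|,|\Gamma^\circ|\le C|\mathcal W|$. So both terms have mean $o(N^{-1/2})$, uniformly in $u$.

It remains to bound $\Gamma^\circ$ on $\{\phi(G^\circ)>0\}$. First change the parameter from $\theta_u^+$ to $\theta_u^-$, using Taylor's formula, \eqref{cut1} and $V_L(\pi)\le V(\pi)$. Then change the leaf values from $y^+$ to $y^-$, using Lemma \ref{lem:tree}(2). With $V=V(\pi)$ and $\mathbf 1=(1,1)$, this gives
\[
\E[\phi(G^\circ)\Gamma^\circ]\le N^{-1/2}\,\E[\phi]\,V\big(t^+-t^-+(0,2u)\big)+\kappa\,\E[\phi\Delta_u]\,\mathbf 1+o(N^{-1/2}).
\]
Let $x=\sqrt N\,\eps^{-1}\int_0^\eps\E[\phi R_u]\,\mathrm du\in\R^2$. Averaging over $u$ and using \eqref{cut2}, we obtain
\begin{equation}\label{rec}
x\le\E[\phi]\,V\big(t^+-t^-+(0,2\eps)\big)+\kappa x_2\mathbf 1+o(1).
\end{equation}

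\subsection{Completing the Proof}

Below, $C_0$ denotes constants that do not depend on $\kappa,L,\eta,\eps$. Since $\kappa\le\frac12$, the second coordinate of \eqref{rec} gives $x_2\le C_0+o(1)$. Put $M=\sqrt NR_0-V(t^+-t^-)$. As $R_0\le R_u$, \eqref{rec} gives
\[
\E[\phi M]\le C_0(\eps+\kappa)\mathbf 1+o(1).
\]
The negative part of $M$ is bounded. It tends to zero in probability on $\{\phi>0\}$, by \eqref{cut1} and Theorem \ref{thm:resp}(1), integrated from $t^-$ to $t^+$ and applied at arbitrarily large depth. Hence $\limsup_N\E[\phi|M|]\le C_0(\eps+\kappa)$.

Finally, $d_u\le d_0+\Delta_u-\Delta_0$. By Theorem \ref{thm:law}(1), $\E[\Delta_u-\Delta_0]\le C_0u$ and $d_0\mathbf 1_{E_N}\to0$ in probability. So $\limsup_N\E[(1-\phi)\mathbf 1_{E_N}]\le C_0\eps/\eta$. Altogether,
\[
\limsup_{N\to\infty}\E\big[(|M|\wedge1)\mathbf 1_{E_N}\big]\le C_0(\eps+\kappa+\eps/\eta).
\]
Let $\eps\to0$, and then $\kappa\to0$. \qed

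\section{Proof of Theorem \ref{thm:law}(2) and (3)}

\subsection{The Free Energy}

Consider the model in which the edge density is $a$ in place of $\alpha$, and each vertex $i$ carries extra factors $1+\omega z\sigma_i$. Here $z$ runs over a Poisson process of intensity $\lambda$, independently for each $i$. Let
\[
\varphi_N(a,\lambda)=\alpha\log\cosh\beta+\frac1N\E\log\sum_\sigma e^{hS_2}\prod_e(1+\omega\sigma_e)\prod_{i,z}(1+\omega z\sigma_i),
\]
so that $\varphi_N(\alpha,0)=\E F_N/N$. Let $\mathcal K$ be the set of $(a,\lambda)$ with $0\le a\le\alpha$ and $\lambda([0,1])\le1+p(\alpha-a)$. It is compact in the weak topology.

\begin{lem}\label{lem:free}
For every $N$ we have $\varphi_N(a,\lambda)\ge\Psi_{a,\lambda}$ on $\mathcal K$. In particular $\E F_N\ge N\Psi(\theta)$. Moreover $\E F_N/N\to\Psi(\theta)$, so $\Psi$ is convex and continuous.
\end{lem}

\begin{proof}
Let $\bar\pi=\E\pi_N$ in the enlarged model. The derivative of $\varphi_N$ in $\lambda$, in the direction $\zeta$, is $\int\psi_{\bar\pi}\,\mathrm d\zeta$. We claim that, with $e$ uniform,
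\begin{equation}\label{super}
\partial_a\varphi_N=\E\log(1+\omega\langle\sigma_e\rangle)\ge\E\cL(\pi_N)\ge\cL(\bar\pi).
\end{equation}
The first inequality is GKS. For the second, replace the $p$ copies of $\pi_N$ by $\bar\pi$ one at a time. Each replacement lowers the expectation by
\[
\int_0^1\E\Big[(Q_{\pi_N}(x)-\E Q_{\pi_N}(x))\int\frac{\omega w}{1+\omega xw}\,\chi(\mathrm dw)\Big]\mathrm dx,
\]
where $\chi$ is the law of a product of $p-1$ independent samples, each from $\pi_N$ or from $\bar\pi$. Both factors are increasing functions of the Poisson processes. So this quantity is nonnegative by the Harris inequality, which proves \eqref{super}.

Suppose that $\Psi_{a,\lambda}>\varphi_N(a,\lambda)$ somewhere on $\mathcal K$. For small $\eps>0$, the upper semicontinuous function $\Psi_{a,\lambda}-\varphi_N(a,\lambda)-\eps a$ then has a positive maximum, at some $(a,\lambda)\in\mathcal K$. We have $a>0$, because $\Psi_{0,\lambda}=\varphi_N(0,\lambda)$. Among the fixed points attaining $\Psi_{a,\lambda}$, let $\pi$ have the least mean. Let $\zeta$ be given by \eqref{zeta} for the pair $(\pi,\bar\pi)$, and move to the point $(a-\delta,\lambda+p\delta\zeta)\in\mathcal K$. By \eqref{super},
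\[
\varphi_N(a-\delta,\lambda+p\delta\zeta)\le\varphi_N(a,\lambda)+\delta\Big(p\int\psi_{\bar\pi}\,\mathrm d\zeta-\cL(\bar\pi)\Big)+o(\delta).
\]
By Lemma \ref{lem:bethe}, $T_{a-\delta,\lambda}$ has a fixed point $\pi_\delta\preceq\pi$ with $\cB_{a-\delta,\lambda}(\pi_\delta)\ge\Psi_{a,\lambda}-\delta\cL(\pi)-o(\delta)$. Every limit point of $\pi_\delta$ as $\delta\to0$ is a fixed point that attains $\Psi_{a,\lambda}$ and lies below $\pi$. So $\pi_\delta\to\pi$, by the choice of $\pi$. Applying Lemma \ref{lem:bethe} again, now to $\pi_\delta$ and the increase of $\lambda$, gives
\[
\Psi_{a-\delta,\lambda+p\delta\zeta}\ge\Psi_{a,\lambda}+\delta\Big(p\int\psi_\pi\,\mathrm d\zeta-\cL(\pi)\Big)-o(\delta).
\]
The two brackets are equal by \eqref{zeta}. So the maximized function increases by at least $\eps\delta-o(\delta)$, a contradiction.

For the last assertion, $r(\pi_N)\to0$ in probability, so $\limsup_N\E\cB_\theta(\pi_N)\le\Psi(\theta)$ by compactness. Summing Lemma \ref{lem:conseq}(3) gives $\limsup_N\E F_N/N\le\Psi(\theta)$.
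\end{proof}

\subsection{The Case of a Unique Phase}

Let $\pi$ be a phase at $\theta=(\beta,h)$. The function $h'\mapsto\cB_{\beta,h'}(\pi)$ is convex. So Lemma \ref{lem:bethe} gives, for small $\eps$ of either sign,
\begin{equation}\label{support}
\Psi(\beta,h+\eps)\ge\Psi(\beta,h)+\eps\,m(\pi)+c\sum_{n\ge0}W\big(T^n_{\beta,h+\eps}\pi,\,T^{n+1}_{\beta,h+\eps}\pi\big)^2 .
\end{equation}
In particular $m(\pi)$ is a subgradient of $\Psi(\beta,\cdot)$. Since $\Psi$ is continuous, limits of phases are phases. Hence both one-sided derivatives of $\Psi$ in $h$ are means of phases, and $\partial_h\Psi$ exists wherever the phase is unique. The next lemma gives the converse and proves Theorem \ref{thm:law}(2).

\begin{lem}\label{lem:unique}
If $\partial_h\Psi(\theta)$ exists, then $\theta$ has a unique phase $\pi$. Moreover $\pi_N\to\pi$ in probability along every sequence of parameters $\theta_N\to\theta$.
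\end{lem}

\begin{proof}
Take any sequence $(\theta_N,a_N,\lambda_N)\to(\theta,\alpha,0)$ in the enlarged model. The log-partition function divided by $N$ is convex in the field and converges in probability to $\Psi(\beta,\cdot)$. So $\om\to\partial_h\Psi(\theta)$ in probability. Change one parameter at a time, using monotone couplings. It follows that $\pi_N$ at these parameters is within $o_P(1)$ of $\pi_N$ at $(\theta,\alpha,0)$.

Let $\pi$ be any phase, and let $\bar\pi$ be a subsequential limit of $\E\pi_N$ at $\theta$. Let $\eps=\eps_N\to0$ so slowly that $\varphi_N(\alpha,0)=\Psi+o(\eps)$. Lemma \ref{lem:bethe}, Lemma \ref{lem:free}, \eqref{super} and the previous paragraph give, for each $z\in[0,1]$,
\begin{align*}
\Psi+\eps\psi_\pi(z)-o(\eps)&\le\varphi_N(\alpha,\eps\delta_z)=\Psi+\eps\psi_{\bar\pi}(z)+o(\eps),\\
\Psi-\eps\cL(\pi)-o(\eps)&\le\varphi_N(\alpha-\eps,0)\le\Psi-\eps\cL(\bar\pi)+o(\eps).
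\end{align*}
Thus $\psi_\pi\le\psi_{\bar\pi}$ and $\cL(\pi)\ge\cL(\bar\pi)$. By \eqref{zeta}, $\psi_\pi=\psi_{\bar\pi}$ on the support of $\zeta$, which contains the support of $\pi^*$. This set is infinite, since $\pi$ is carried by $[\tanh h,1)$ and charges every neighbourhood of $1$. Both functions are analytic in $|z|<1/\omega$, so they coincide. Their Taylor coefficients determine the moments of the two measures, whence $\bar\pi=\pi$. So the phase is unique and $\E\pi_N\to\pi$.

If $f$ is $1$-Lipschitz, both variables $\om\pm\int f\,\mathrm d\pi_N$ increase with $G$. The Harris inequality gives $\VV(\int f\,\mathrm d\pi_N)\le\VV(\om)\to0$, which completes the proof.
\end{proof}

\subsection{The Case of a Simple Critical Point}

By Lemma \ref{lem:unique} and GKS, the phases at the points of differentiability of $\Psi(\beta,\cdot)$ increase with the field. Their limits from the left and from the right at $h$ are phases $\pi_1\preceq\pi_2$ at $\theta$. They are distinct, since otherwise $\partial_h\Psi(\theta)$ would exist. So they are the two phases at $\theta$.

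\medskip
\noindent\textit{Step 1: Bounds on the mean free energy.} Let $\mathcal U_1,\mathcal U_2$ be closed balls of radius $\eta$ around $\pi_1,\pi_2$, as in Lemma \ref{lem:tree}(3). Take $\eta$ so small that all means in $\mathcal U_1$ are smaller than all means in $\mathcal U_2$. For $\theta'$ in a small neighbourhood $\Theta_0$ of $\theta$, put $\Phi_j(\theta')=\cB_{\theta'}(\pi_j^{\theta'})$. Then $\Psi=\max(\Phi_1,\Phi_2)$ on $\Theta_0$, and $\nabla\Phi_j(\theta')=s(\pi_j^{\theta'})$ by Lemma \ref{lem:bethe}. Uniformly on $\Theta_0$,
\[
\cB_{\theta'}(\nu)\le\Psi(\theta')-c\,\mathbf 1\{\nu\notin\mathcal U_1\cup\mathcal U_2\}+Cr(\nu)^2 .
\]
Inside the balls this follows from Lemmas \ref{lem:tree}(3) and \ref{lem:bethe}(2). Outside them it follows from compactness. Put $q_n=\Pp(\pi_n\notin\mathcal U_1\cup\mathcal U_2)$. Lemma \ref{lem:conseq} gives
\begin{equation}\label{incr}
\E F_{n+1}-\E F_n\le\Psi-cq_n+C\,\E\xi(G_n).
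\end{equation}
Sum over $n$, and use Lemmas \ref{lem:round} and \ref{lem:free}. Uniformly on $\Theta_0$,
\begin{equation}\label{apriori}
0\le\E F_N-N\Psi\le C\sqrt N,\qquad\sum_{n<N}q_n\le C\sqrt N .
\end{equation}
On compact sets of regular points in $\Theta_0$, Lemma \ref{lem:unique} gives $\VV(\om)\to0$ uniformly. There $\E\xi(G_n)=o(n^{-1/2})$, and so $\E F_N=N\Psi+o(\sqrt N)$.

Fix $t_1$. From now on the inverse temperature is $\beta_N=\beta+t_1/\sqrt N$, and we display only the field. For small fixed $\delta>0$ the points $(\beta,h\mp\delta)$ are regular, with phases near $\pi_1$ and $\pi_2$ respectively. So we can let $\delta=\delta_N\to0$ so slowly that $\delta\sqrt N\to\infty$ and the following holds. With $h_1=h-\delta$ and $h_2=h+\delta$, uniformly for $N/2\le n\le N$,
\[
\pi_n(h_j)\xrightarrow{P}\pi_j\qquad\text{and}\qquad\E X_{n,j}=o(\sqrt N),\quad\text{where }X_{n,j}:=F_n(h_j)-n\Phi_j(h_j).
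\]
In Steps 2 and 3, $n=n(N)\le N$ is any sequence with $n/N\to1$.

\medskip
\noindent\textit{Step 2: $(X_{n,2}-X_{n,1})/\sqrt N\xrightarrow{D}\gamma Z$.} Let $Y=F_n(h_2)-F_n(h_1)$. Adding an edge $e$ changes $Y$ by
\[
D_eY=\log\frac{1+\omega_N\langle\sigma_e\rangle_{h_2}}{1+\omega_N\langle\sigma_e\rangle_{h_1}}\in[0,\log2],\qquad\omega_N=\tanh\beta_N .
\]
Give the edges independent uniform marks, and let $\mathcal G_u$ be generated by the edges with mark at most $u$. The martingale $\E[Y\mid\mathcal G_u]$ has bounded jumps. Its predictable variation is $\alpha n\int_0^u\Lambda_v\,\mathrm dv$, where
\[
\Lambda_v=n^{-p}\sum_e\E[D_eY\mid\mathcal G_v]^2=\E\Big[n^{-p}\sum_eD_eY(G)\,D_eY(G^v)\Bigm|\mathcal G_v\Big].
\]
Here $G^v$ is $G$ with the edges of mark greater than $v$ resampled.

For a uniform edge $e$, Lemmas \ref{lem:round} and \ref{lem:attach}(1) let us replace $\langle\sigma_e\rangle$ by $\prod_{i\in e}m_i$. By Lemmas \ref{lem:cavity} and \ref{lem:tree}(4), we may then replace $m_i(h_j)$ by $\E[f_L\mid\cT_L]$, computed with leaf law $\pi_j$ on the depth-$L$ neighbourhood of $i$. The mean error tends to zero as $N\to\infty$ and then $L\to\infty$.

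The empirical law of the pairs of neighbourhoods in $(G,G^v)$ converges in probability, by the usual second moment argument. The limit is the law of two copies of $\cT_L$ that share the root component of the edges with mark at most $v$, and are conditionally independent given it. Hence $\Lambda_v\to\E[\E(\Xi\mid\mathcal F_v)^2]$ in $L^1$. A martingale whose jumps vanish uniformly, and whose predictable variation converges to a deterministic function, is asymptotically Gaussian \cite[Theorem 7.1.4]{EK}. This proves the claim, with $\gamma$ as in \eqref{gamma}.

\medskip
\noindent\textit{Step 3: Comparison with two branches.} For $h'\in[h_1,h_2]$, put
\[
M_n(h')=\max_{j=1,2}\{n\Phi_j(h')+X_{n,j}\}.
\]
Let $w_n$ be the Lebesgue measure of the set of fields in $[h_1,h_2]$ at which $\pi_n\notin\mathcal U_1\cup\mathcal U_2$. We claim that
\begin{equation}\label{branch}
M_n(h')-o_P(\sqrt N)\le F_n(h')\le M_n(h')+nw_n+o_P(\sqrt N).
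\end{equation}
Since $\partial_h\om=n\Var(\os)$, we have $\int_{h_1}^{h_2}\xi\le2/n$. Lemma \ref{lem:conseq}(1) and Cauchy--Schwarz then give
\[
n\,\E\int_{h_1}^{h_2}r(\pi_n)\le C\sqrt{\delta n}=o(\sqrt N).
\]
Work on the event that $W(\pi_n(h_j),\pi_j)\le\eta/4$ for $j=1,2$, whose probability tends to one. At a field where $\pi_n\in\mathcal U_1$, Lemma \ref{lem:tree}(3) gives $|\om-\partial_h\Phi_1|\le Cr(\pi_n)$. At a field where $\pi_n\notin\mathcal U_1$, the relation $\pi_n\succeq\pi_n(h_1)$ gives $\om\ge m(\pi_1)+\eta/2\ge\partial_h\Phi_1$. Symmetric statements hold for $\mathcal U_2$. So throughout $[h_1,h_2]$,
\[
\partial_h\Phi_1-Cr(\pi_n)\le\om\le\partial_h\Phi_2+Cr(\pi_n).
\]
Integrating $\partial_hF_n=n\om$ from $h_1$, and from $h_2$, gives the lower bound in \eqref{branch}. As $\om$ increases with the field, either $\mathcal U_2$ is not visited on $[h_1,h']$, or $\mathcal U_1$ is not visited on $[h',h_2]$. Integrating over the corresponding interval gives the upper bound.

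\medskip
\noindent\textit{Step 4: Removing $w_n$.} Let $h'=h+t_2/\sqrt N$. By Step 2,
\begin{equation}\label{maxlimit}
\frac{M_n(h')-n\Psi(\theta)-X_{n,1}}{\sqrt N}\xrightarrow{D}t\cdot s(\pi_1)+\big(t\cdot(s(\pi_2)-s(\pi_1))-\gamma Z\big)_+ .
\end{equation}
Let $u(t)$ be the mean of the right side. By \eqref{apriori} and $\VV(F_n)\le Cn$, the variables $F_n(h')-n\Psi(\theta)$ and $X_{n,j}$ are $O(\sqrt N)$ in $L^2$. So we may take expectations, and $\E M_n(h')=n\Psi(\theta)+\sqrt Nu(t)+o(\sqrt N)$.

Integrating \eqref{apriori} over $[h_1,h_2]$ gives $\sum_{n<N}\E w_n\le C\delta\sqrt N$. So there is some $n\in[(1-\sqrt\delta)N,N)$ with $n\,\E w_n\le C\sqrt{\delta N}$. For this $n$, \eqref{branch} gives $\E F_n(h')=n\Psi(\theta)+\sqrt Nu(t)+o(\sqrt N)$. Summing \eqref{incr} from $n$ to $N-1$, we get
\[
\E F_N(h')\le N\Psi(\theta)+\sqrt Nu(t)+o(\sqrt N)=\E M_N(h')+o(\sqrt N).
\]
Together with the lower bound in \eqref{branch} and uniform integrability, this yields $F_N(h')=M_N(h')+o_P(\sqrt N)$.

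Thus \eqref{maxlimit} holds for $n=N$ with $F_N$ in place of $M_N$, jointly over finitely many values of $t_2$. The left side is then convex in $t_2$ with derivative $\om$, and the limit is almost surely differentiable at any given $t_2$. So $\om$ converges in distribution to $m(\pi_2)$ with the probability stated in Theorem \ref{thm:law}(3), and to $m(\pi_1)$ otherwise. Since $\pi_N(h_1)\preceq\pi_N(h')\preceq\pi_N(h_2)$, convergence of the mean to $m(\pi_j)$ forces convergence of the measure to $\pi_j$. \qed

\section{Proof of Proposition \ref{prop:phase}}

(1) Near a regular point with phase $\pi$, all phases are close to $\pi$. By Lemma \ref{lem:tree}(3) there is only one, and it is stable. So the regular set is open.

The convex function $\Psi(\beta,\cdot)$ has a second order Taylor expansion at almost every $h$. At such a point the phase $\pi$ is unique, by Lemma \ref{lem:unique}. The derivative of $m(T^n_{\beta,h+\eps}\pi)$ at $\eps=0$ is $V_n(\pi)_{22}$. Therefore, as $\eps\to0$,
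\begin{equation}\label{incrV}
|\eps|^{-1}W\big(T^n_{\beta,h+\eps}\pi,\,T^{n+1}_{\beta,h+\eps}\pi\big)\to(V_{n+1}-V_n)_{22}\ge c\rho^n .
\end{equation}
Comparing \eqref{support} with the Taylor expansion gives $\sum_n\rho^{2n}<\infty$. So $\pi$ is stable.

(2) Put $\beta=b'/\alpha$ and let $\alpha\to\infty$. Write $x=m(\nu)$. By the law of large numbers, uniformly in $\nu$ and in $b'$ near $b$,
\[
T\nu\to\delta_{\tanh(h+pb'x^{p-1})},\qquad\cB(\nu)\to\log\big(2\cosh(h+pb'x^{p-1})\big)-(p-1)b'x^p .
\]
When $x=\tanh(h+pb'x^{p-1})$, the last expression equals $\log2+H_{b',h}(x)$. So the phases approach point masses at the global maximizers of $H_{b',h}$.

Apply the argument of Lemma \ref{lem:tree}(2) with $L=1$ to laws in the ball of radius $\eta$ around $\delta_{x_j}$. At $y_i=0$, the derivative $\partial_if_1$ equals $(1-f_1^2)\omega$ times the product of the other $p-2$ leaf values in the same edge. So the Lipschitz constant of $T$ on this ball is at most
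\[
p(p-1)b\,x_j^{p-2}(1-x_j^2)+O(\eta+|b'-b|)+o(1).
\]
The main term equals $1+(1-x_j^2)H_{b,h}''(x_j)<1$. Fix a small $\eta$, and then decrease $\eps$ if necessary. For large $\alpha$ and $|b'-b|\le\eps$, the map $T$ is a strict contraction on each of the two balls, also at nearby fields, and every phase lies in the interior of one of them. So each ball contains at most one phase, and that phase is stable by \eqref{incrV}.

For $j=1,2$, consider the set of $b'\in[b-\eps,b+\eps]$ that have a phase in the $j$-th ball. These two sets are closed and cover the interval. The first contains $b-\eps$ and the second contains $b+\eps$. So they intersect, and any common point gives a simple critical point. \qed

\end{document}
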